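\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gr}{\mathrm{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$L^p$ orbit equivalence of nilpotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delabie, Llosa Isenrich and Tessera that nilpotent groups with the same associated Carnot group are $L^p$ orbit equivalent for some $p>1$. It covers both simply connected nilpotent Lie groups and finitely generated virtually nilpotent groups.

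The proof uses a factorial number system in exponential coordinates, in which a carry stops at the first digit lying well inside its range. It also improves the exponent: a simply connected nilpotent Lie group $G$ is $L^p$ orbit equivalent to its Carnot group for all $p<1/e_G$, where $e_G$ is Cornulier's constant. Those authors predicted this bound and proved it in a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the classification of nilpotent groups up to $L^p$ orbit equivalence (OE). By a theorem of Ornstein and Weiss \cite{OW80}, orbit equivalence alone does not distinguish between countably infinite amenable groups. Geometry reappears once the word lengths of the cocycles are required to have a finite $p$-th moment. The same holds for the weaker relation of $L^p$ measure equivalence (ME); see \cite{DKLMT22} for the general theory.

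\subsection{The theorems of Pansu and Austin}
Let $G$ be a simply connected nilpotent Lie group, and let $(\gamma_i(\g))$ be the lower central series of its Lie algebra. The \emph{associated Carnot group} $\gr(G)$ is the simply connected group with graded Lie algebra $\gr(\g)=\bigoplus_i\gamma_i(\g)/\gamma_{i+1}(\g)$. A finitely generated virtually nilpotent group $\Gamma$ has a finite index subgroup which is a uniform lattice in such a group $G$ \cite{Mal51}. We call $G$ the \emph{Malcev completion} of $\Gamma$, and $\gr(G)$ its associated Carnot group.

Pansu \cite{Pan83,Pan89} identified the asymptotic cone of a nilpotent group with its associated Carnot group, and showed that the bilipschitz type of the cone determines this group. Austin \cite{Aus16} then proved that, for finitely generated groups of polynomial growth, this bilipschitz type is an invariant of $L^1$ ME.

\subsection{The converse statement}
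Delabie, Llosa Isenrich and Tessera showed that there is no other invariant. Our purpose is to give a simpler proof of their main theorem.\footnote{The preprint \cite{Das26} asserts that $L^1$ ME determines the Malcev completion. That assertion is incompatible with Theorem~\ref{thm:main}, as one sees by taking lattices in a rational non-Carnot group and in its Carnot group.}

\begin{theorem}[{\cite[Theorem 1.4]{DLIT25}}]\label{thm:main}
Consider two infinite groups which are both simply connected nilpotent Lie groups, or both finitely generated and virtually nilpotent. If their associated Carnot groups are isomorphic, then there is $p>1$ for which they are $L^p$ OE.
\end{theorem}

The proof gives an exponent in terms of Cornulier's constant $e_G$ \cite{Cor19}, whose definition is recalled in Section~\ref{sec:background}. If $G$ has step $s$, then $0\leq e_G\leq 1-1/s$. Theorem~\ref{thm:main} therefore follows from the next statement.

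\begin{theorem}\label{thm:quant}
Let $G$ and $G'$ be non-trivial simply connected nilpotent Lie groups of step $s$ with $\gr(G)\cong\gr(G')$, and let $e=\max(e_G,e_{G'})$.
\begin{enumerate}
\item There is an OE between $G$ and $G'$ which is $L^p$ for every $p<1/e$.
\item The same holds for any two finitely generated virtually nilpotent groups with Malcev completions $G$ and $G'$.
\end{enumerate}
In particular, in both cases one can take any $p<s/(s-1)$.
\end{theorem}

For $G'=\gr(G)$, the range obtained in \cite[Theorem 1.11]{DLIT25} is $p<s/(s-1+e_G)$. The larger range $p<1/e_G$ is proved there when the two brackets differ by central terms, and is suspected to be valid in general. Theorem~\ref{thm:quant} confirms this.

\subsection{The couplings and their antecedents}
We identify $G$ and $G'$ with one vector space and expand elements of both groups in the same digits, the $k$-th digit having length $O(k!)$. Each group acts on digit sequences by multiplication with carry, and the two actions have the same orbits. A carry reaches position $k$ with probability at most $C^k/k!$. If it stops there, the cocycle has length $O(k\,(k!)^e)$. Hence the $p$-th moment is finite when $ep<1$.

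Actions of this kind come from the F\o lner tiling method of \cite{DKLMT22}. The plan of giving both groups the same digits and then using the sublinear comparison of group laws due to Goodman \cite{Goo77} and Cornulier \cite{Cor19} is that of \cite{DLIT25}. Tiles built from digits in nilpotent groups occur earlier in \cite{Str92,DKLL18}. Our proof is shorter than that of \cite[Sections 3--8]{DLIT25} for three reasons.

\begin{itemize}
\item \emph{Whether a carry must stop can be read from a single digit.} As the digits are independent, the probability of a long carry is bounded by a product. This replaces the estimate of the boundaries of the tiles by induction on the step. We lose a factor $C^k$, which is harmless at the scales $k!$.
\item \emph{We never compute a carry.} We compare the two products of a given string of digits by the triangle inequality. No error term has to be commuted past a digit, so no estimates on commutators in the group are needed. This is also why the exponent improves.
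\item \emph{The discrete case reuses the Lie group estimates.} We match each discrete group with one set of finite digit strings and pass to a limit. We need no lattice that is closed under both group laws, and no composition of couplings.
\end{itemize}

The last step uses two known tools, the matching of tiles of equal volume and the passage from F\o lner sets to a coupling. We credit them and include their short proofs in Section~\ref{sec:discrete}. Beyond basic measure theory and coarse geometry, we rely only on the Baker--Campbell--Hausdorff (BCH) formula, Guivarc'h's estimate of the word length, Malcev's embedding theorem and Hall's marriage theorem.

\subsection{Structure}
Section~\ref{sec:background} collects definitions and classical facts. The actions are constructed in Section~\ref{sec:digits}. The two parts of Theorem~\ref{thm:quant} are proved in Sections~\ref{sec:Lie} and~\ref{sec:discrete}, and Section~\ref{sec:questions} records what remains open.

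\subsection{Notation and conventions}
Groups act on the right. Word metrics are left-invariant, and come from a compact symmetric generating neighbourhood of the identity. Objects attached to the second group carry a prime: thus $*$, $|\cdot|$, $d$ are the product, word length and word metric of $G$, and $*'$, $|\cdot|'$, $d'$ those of $G'$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on the groups and on the chosen coordinates and metrics, and $a\simeq b$ if $a\lesssim b\lesssim a$. Iterated Lie brackets $[u_1,\dots,u_r]$ are nested to the right. Exponents $p$ are positive, and $1/0=\infty$.

\section{Orbit equivalence and exponential coordinates}\label{sec:background}

\begin{definition}
An \emph{orbit equivalence} between compactly generated locally compact second countable groups $G$ and $G'$ is a pair of free, measure preserving Borel actions on a standard probability space $(X,\mu)$ which have the same orbits. Its cocycles are defined by
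\[
x\cdot g=x\cdot'\alpha(x,g),\qquad x\cdot' g'=x\cdot\beta(x,g').
\]
It is \emph{$L^p$} if $|\alpha(\cdot,g)|'$ and $|\beta(\cdot,g')|$ belong to $L^p(\mu)$ for all $g\in G$ and $g'\in G'$.
\end{definition}

From now on $G$, $G'$ and $e$ are as in Theorem~\ref{thm:quant}. Applying $\gr$ to an isomorphism $\gr(\g)\to\gr(\g')$ gives a graded isomorphism. So we may regard these two algebras as a single graded Lie algebra $V=V_1\oplus\dots\oplus V_s$, with bracket $[\cdot,\cdot]_{\gr}$. Elements of $V_i$ are called homogeneous of degree $i$, and $v^{(i)}$ is the $V_i$-component of $v$. The dilation $\delta_t$ multiplies $V_i$ by $t^i$. We fix a homogeneous basis, so that $V=\R^n$, and let $\|\cdot\|$ be the supremum norm.

A choice of complements of $\gamma_{i+1}(\g)$ in $\gamma_i(\g)$ identifies $\g$ with $V$ as a vector space. If $u_1,\dots,u_r$ are homogeneous, with degrees adding up to $w$, then $[u_1,\dots,u_r]_{\gr}$ lies in $V_w$ and differs from $[u_1,\dots,u_r]$ by an element of $\bigoplus_{j>w}V_j$. Cornulier's constant $e_G$ \cite[Section 6]{Cor19} is the least $\epsilon\geq 0$ such that, for some choice of complements, all such brackets satisfy
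\begin{equation}\label{eq:brackets}
[u_1,\dots,u_r]-[u_1,\dots,u_r]_{\gr}\in\bigoplus_{j\,:\,\epsilon j\geq w}V_j .
\end{equation}
Every choice works for $\epsilon=1-1/s$, since $w<j\leq s$ implies $w/j\leq 1-1/s$. The least value exists because only finitely many ratios $w/j$ matter. (For Theorem~\ref{thm:main} alone, one may read $e=1-1/s$ throughout.)

We fix identifications of $\g$ and $\g'$ with $V$ such that both brackets satisfy \eqref{eq:brackets} with $\epsilon=e$. This property persists if either identification is composed with a dilation, because dilations are automorphisms of $[\cdot,\cdot]_{\gr}$ preserving each $V_j$. Through the exponential maps we have $G=(V,*)$ and $G'=(V,*')$, both with identity element $0$.

We need two classical facts, valid for both groups. First, the BCH formula gives
\begin{equation}\label{eq:BCH}
(a*b)^{(i)}=a^{(i)}+b^{(i)}+\phi_i(a,b),
\end{equation}
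where $\phi_i$ is a polynomial in the coordinates of degree less than $i$, has weighted degree at most $i$, and satisfies $\phi_i(a,0)=0$. In particular, left and right translations preserve Lebesgue measure, which we call volume. Second, Guivarc'h's estimate \cite[proof of Th\'eor\`eme II.1]{Gui73} states that
\begin{equation}\label{eq:Guivarch}
1+|v|\simeq 1+\max_i\|v^{(i)}\|^{1/i}\qquad(v\in V).
\end{equation}

\section{Digit expansions in simply connected nilpotent Lie groups}\label{sec:digits}

In this section we let $G$ act on a space of digit sequences. The space depends only on $V$, and everything applies equally to $G'$. Let $B=[-\frac12,\frac12)^n$ and $N_k=\delta_{k!}(\Z^n)$. The sets of \emph{digits} are
\[
D_0=B,\qquad D_k=N_{k-1}\cap\delta_{k!}(B)\quad(k\geq 1).
\]

\begin{lemma}\label{lem:expansion}
For every $k\geq0$, each $g\in G$ can be written in exactly one way as $g=a*x_k*\dots*x_0$ with $a\in N_k$ and $x_j\in D_j$.
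\end{lemma}

\begin{proof}
Additively, $D_0$ is a set of representatives for $V/N_0$, and $D_j$ is one for $N_{j-1}/N_j$. So the statement holds with $+$ in place of $*$. It then holds in each $V_i$ separately, as all these sets are products of subsets of the $V_i$. By \eqref{eq:BCH}, the $V_i$-component of $a*x_k*\dots*x_0$ is $a^{(i)}+x_k^{(i)}+\dots+x_0^{(i)}$ plus a function of the components of lower degree. We can therefore solve uniquely for the components of degree $1,2,\dots,s$ in turn.
\end{proof}

Let $X=\prod_{k\geq 0}D_k$. For $x\in X$ put
\[
P_k(x)=x_k*\dots*x_0,\qquad T_k=P_k(X)=D_k*\dots*D_0 .
\]
By Lemma~\ref{lem:expansion}, $P_k(x)$ determines $x_0,\dots,x_k$. By \eqref{eq:Guivarch} we have $|x_j|\lesssim j!$, and hence
\begin{equation}\label{eq:diameter}
|P_k(x)|\lesssim 0!+1!+\dots+k!\lesssim k! .
\end{equation}
The next lemma is the main point of the construction.

\begin{lemma}\label{lem:carry}
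There is a constant $A>0$ with the following property. If $x\in X$ and $k\geq 1$ satisfy
\begin{equation}\label{eq:interior}
\|\delta_{1/k!}(x_k)\|<\frac12-\frac Ak,
\end{equation}
then $P_k(x)*g\in T_k$ for every $g\in G$ with $|g|\leq(k-1)!$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expansion}, $P_k(x)*g=a*t$ with $a\in N_{k-1}$ and $t\in T_{k-1}$. It suffices to show that $a\in\delta_{k!}(B)$, for then $a\in D_k$. We have
\[
a=x_k*h,\qquad\text{where } h=P_{k-1}(x)*g*t^{-1},
\]
and $|h|\lesssim(k-1)!$ by \eqref{eq:diameter}. Thus $\|h^{(j)}\|\lesssim (k!)^j/k$ by \eqref{eq:Guivarch}, while $\|x_k^{(j)}\|\leq(k!)^j$. The polynomial $(a-x_k)^{(i)}=h^{(i)}+\phi_i(x_k,h)$ has weighted degree at most $i$, and each of its monomials contains a coordinate of $h$. Its norm is therefore at most $A(k!)^i/k$, with $A$ independent of $i$, $k$, $x$ and $g$. For this $A$, \eqref{eq:interior} gives $\|\delta_{1/k!}(a)\|<\frac12$.
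\end{proof}

Fix $A$ large enough for both $G$ and $G'$, and call a digit $x_k\in D_k$ \emph{interior} if it satisfies \eqref{eq:interior}. For $m\geq 0$ and $x\in X$, let
\[
\tau_m(x)=\inf\{k>m : x_k\text{ is interior}\}.
\]

Let $\mu$ be the probability measure on $X$ which is the product of the volume on $D_0$ and the uniform measures on the other $D_k$. For use in Section~\ref{sec:discrete}, let also $\mu_\ell$ be the uniform probability measure on the finite set
\[
Z_\ell=\{0\}\times D_1\times\dots\times D_\ell\times\{0\}\times\{0\}\times\cdots\subset X .
\]

If $x_k$ is uniform in $D_k$, a coordinate of degree $i$ of $\delta_{1/k!}(x_k)$ is uniform on the $k^i$ points of $k^{-i}\Z\cap[-\frac12,\frac12)$. At most $2(Ak^{i-1}+1)$ of these points are within $A/k$ of $\pm\frac12$. So $x_k$ fails to be interior with probability at most $K/k$, where $K=2n(A+1)$. The same bound holds for the constant digit $x_k=0$, which is interior once $k>K$. The digits are independent under $\mu$ and under each $\mu_\ell$. Hence, if $\nu$ is any of these measures,
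\begin{equation}\label{eq:tail}
\nu(\tau_m\geq k)\leq\prod_{m<j<k}\frac Kj\leq\frac{m!\,K^k}{(k-1)!}\qquad(k>m).
\end{equation}
In particular, the Borel set $X_0$ of sequences with infinitely many interior digits has full measure. It is stable under changing finitely many digits, and contains all finitely supported sequences.

\begin{proposition}\label{prop:action}
There is a free, $\mu$-preserving Borel action of $G$ on $X_0$, characterised by
\begin{equation}\label{eq:action}
P_j(x\cdot g)=P_j(x)*g\quad\text{for all large } j .
\end{equation}
Two sequences lie in the same orbit if and only if they differ in finitely many positions. If $|g|\leq m!$, then $x$ and $x\cdot g$ agree after position $\tau_m(x)$.
\end{proposition}

\begin{proof}
Let $|g|\leq m!$ and $k=\tau_m(x)$. By Lemma~\ref{lem:carry}, $P_k(x)*g=y_k*\dots*y_0$ for some digits $y_j\in D_j$. The sequence $x\cdot g=(y_0,\dots,y_k,x_{k+1},\dots)$ then satisfies \eqref{eq:action} for all $j\geq k$. It is the only sequence satisfying \eqref{eq:action}, since $P_j$ determines the digits up to position $j$. It follows that \eqref{eq:action} defines a free action, which is Borel by construction. Conversely, if $x,y\in X_0$ agree after some position $k$, then
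\begin{equation}\label{eq:transition}
y=x\cdot\big(P_k(x)^{-1}*P_k(y)\big).
\end{equation}
This gives the description of the orbits.

The set $T_k$ is a disjoint union of left translates of $B$, one for each $(x_1,\dots,x_k)$. So the bijection $x\mapsto(P_k(x),x_{k+1},\dots)$ takes $\mu$ to the product of the normalised volume on $T_k$ with the uniform measures on the $D_j$, $j>k$. On $E_k=\{x\in X_0:P_k(x)*g\in T_k\}$, the element $g$ acts by right translation of the first factor, and thus preserves the measure of Borel subsets. The sets $E_k$ increase to $X_0$, so $g$ preserves $\mu$.
\end{proof}

\section{Integrability of the coupling between Lie groups}\label{sec:Lie}

By Proposition~\ref{prop:action}, the actions of $G$ and $G'$ on $(X_0,\mu)$ form an orbit equivalence. To bound its cocycles we use a form of the Goodman--Cornulier estimate; compare \cite[Theorem 1]{Goo77}, \cite[Lemma 6.17]{Cor19} and \cite[Lemma 6.1]{DLIT25}.

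\begin{lemma}\label{lem:laws}
For all $a,b\in V$ we have $d'(a*'b,\,a*b)\lesssim(1+|a|+|b|)^e$.
\end{lemma}

\begin{proof}
Let $c=a*b$ and $R=1+|a|+|b|$. The BCH formula expresses the group word $b^{-1}a^{-1}c$ as a universal linear combination of iterated brackets, of length at most $s$, in the homogeneous components of $a$, $b$ and $c$. In $G$ this word has value $0$. Its value $v$ in $G'$ is therefore a fixed linear combination of differences
\[
[u_1,\dots,u_r]'-[u_1,\dots,u_r],
\]
where the $u_i$ are such components. If their degrees add up to $w$, the difference has norm $\lesssim R^w$ by \eqref{eq:Guivarch} and multilinearity. By \eqref{eq:brackets}, its $V_j$-component vanishes unless $w\leq ej$. Hence $\|v^{(j)}\|\lesssim R^{ej}$ for all $j$, and \eqref{eq:Guivarch} gives $d'(a*'b,c)=|v|'\lesssim R^e$.
\end{proof}

For $x\in X_0$, put $L_m(x)=k\,(k!)^e$, where $k=\tau_m(x)$.

\begin{proposition}\label{prop:cocycle}
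If $x\in X_0$ and $|g|\leq m!$, then $|\alpha(x,g)|'\lesssim m!+L_m(x)$.
\end{proposition}

\begin{proof}
Recall that $P'_j(x)=x_j*'\dots*'x_0$. For $j\geq1$, we pass from $P'_j(x)$ to $P_j(x)$ through the point $x_j*'P_{j-1}(x)$. As $d'$ is left-invariant for $*'$, this gives
\[
d'\big(P'_j(x),P_j(x)\big)\leq d'\big(P'_{j-1}(x),P_{j-1}(x)\big)+d'\big(x_j*'P_{j-1}(x),\,x_j*P_{j-1}(x)\big).
\]
The last term is $\lesssim(j!)^e$ by Lemma~\ref{lem:laws} and \eqref{eq:diameter}. Since $P'_0=P_0$, summing over $j$ yields
\begin{equation}\label{eq:products}
d'\big(P'_k(x),P_k(x)\big)\lesssim k\,(k!)^e\qquad\text{for all }x\in X\text{ and }k\geq1 .
\end{equation}

Now let $k=\tau_m(x)$ and $y=x\cdot g$. The sequences $x$ and $y$ agree after position $k$. By \eqref{eq:transition} and freeness of the two actions, $P_k(y)=P_k(x)*g$ and $|\alpha(x,g)|'=d'(P'_k(x),P'_k(y))$. By \eqref{eq:products}, this distance exceeds $d'(P_k(x),P_k(y))$ by at most a constant times $L_m(x)$. Finally,
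\[
d'\big(P_k(x),P_k(y)\big)\leq|g|'+d'\big(P_k(x)*'g,\,P_k(x)*g\big)\lesssim m!+(k!)^e,
\]
by \eqref{eq:Guivarch} for the first term and Lemma~\ref{lem:laws} for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}(1)]
Let $p<1/e$, and let $\nu$ be $\mu$ or one of the $\mu_\ell$. By \eqref{eq:tail},
\begin{equation}\label{eq:moment}
\int L_m^p\,d\nu\leq m!\sum_{k>m}\frac{k^{p+1}K^k}{(k!)^{1-ep}}<\infty .
\end{equation}
Taking $\nu=\mu$ and applying Proposition~\ref{prop:cocycle}, we get $|\alpha(\cdot,g)|'\in L^p(\mu)$ for every $g\in G$. The two groups play symmetric roles, so the same holds for $\beta$.
\end{proof}

\section{Finitely generated virtually nilpotent groups}\label{sec:discrete}

We now transfer these estimates to discrete groups, using two general lemmas. The first is a standard device in the theory of separated nets; see \cite{DKLL18} for its use in nilpotent groups.

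\begin{lemma}\label{lem:Hall}
Given two partitions of $G$ into Borel sets of volume $1$ and uniformly bounded diameter, there is a bijection between them such that corresponding pieces intersect.
\end{lemma}

\begin{proof}
Join a piece of one partition to a piece of the other when they meet. This bipartite graph is locally finite, because balls have finite volume. Comparing volumes shows that any $r$ vertices on one side have at least $r$ neighbours in total. By Hall's theorem for locally finite graphs \cite{Rad49}, a bipartite graph with these two properties has a perfect matching.
\end{proof}

The second lemma is a version of a criterion of Delabie, Koivisto and Tessera \cite{DKT25}, who treat general sofic approximations by means of ultraproducts. In our situation a weak limit is enough.

\begin{lemma}\label{lem:limit}
Let finitely generated groups $\Gamma$ and $\Gamma'$ act simply transitively on a set $Z$, the actions being written exponentially. For $\gamma\in\Gamma$, let $\lambda_\gamma(z)$ be the length of the element $\gamma'\in\Gamma'$ with $z^{\gamma'}=z^\gamma$. Define $\lambda_{\gamma'}$ for $\gamma'\in\Gamma'$ symmetrically. Let $p_0\in(0,\infty]$, and suppose that non-empty finite sets $Z_\ell\subset Z$ satisfy
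\[
\lim_{\ell\to\infty}\frac{\#\{z\in Z_\ell: z^f\notin Z_\ell\}}{\#Z_\ell}=0
\qquad\text{and}\qquad
\sup_\ell\frac1{\#Z_\ell}\sum_{z\in Z_\ell}\lambda_f(z)^p<\infty
\]
for all $f\in\Gamma\cup\Gamma'$ and $p<p_0$. Then there is an OE between $\Gamma$ and $\Gamma'$ which is $L^p$ for all $p<p_0$.
\end{lemma}

\begin{proof}
The free product $W$ of $\Gamma$ and $\Gamma'$ acts on $Z$. It also acts continuously on the compact metrisable space $\Omega=[0,1]^W$ by $\omega^f(h)=\omega(fh)$. Give the points of $Z$ independent uniform labels $\xi(z)\in[0,1]$, and define $\omega_z\in\Omega$ by $\omega_z(h)=\xi(z^h)$. The random map $z\mapsto\omega_z$ is $W$-equivariant. Let $\eta_\ell$ be the law of $\omega_z$ when $z$ is chosen uniformly in $Z_\ell$, independently of the labels. Let $\eta$ be a weak limit of a subsequence of $(\eta_\ell)$. By the first hypothesis, $\eta$ is $W$-invariant.

A non-trivial $f\in\Gamma\cup\Gamma'$ fixes no point of $Z$. So the pair $(\omega(1),\omega(f))$ is uniform on $[0,1]^2$ under each $\eta_\ell$, and therefore under $\eta$. Thus $\omega^f\neq\omega$ for $\eta$-almost every $\omega$.

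For $\gamma\in\Gamma$, set
\[
\bar\lambda_\gamma(\omega)=\inf\{|\gamma'|_{\Gamma'}:\gamma'\in\Gamma',\ \omega^{\gamma'}=\omega^\gamma\}\in[0,\infty].
\]
This function is lower semicontinuous, since its sublevel sets are finite unions of closed sets. Equivariance gives $\bar\lambda_\gamma(\omega_z)\leq\lambda_\gamma(z)$. By the portmanteau theorem and the second hypothesis,
\[
\int\bar\lambda_\gamma^p\,d\eta\leq\sup_\ell\int\bar\lambda_\gamma^p\,d\eta_\ell<\infty\qquad(p<p_0).
\]
In particular, $\omega^\gamma$ almost surely lies in the $\Gamma'$-orbit of $\omega$. The same holds with the groups exchanged. So on a $W$-invariant conull Borel set the two actions are free and have the same orbits, and the functions $\bar\lambda_f$ are the lengths of the cocycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}(2)]
Let $\Gamma$ and $\Gamma'$ be the two groups. Write $\Gamma=\Gamma_0\sigma_1\sqcup\dots\sqcup\Gamma_0\sigma_q$, where $\Gamma_0$ is a uniform lattice in $G$. As in \cite[Section 8]{DLIT25}, we use dilations to adjust covolumes. After composing the identification $\g\to V$ with a suitable dilation, $\Gamma_0$ has covolume $q$. We normalise $\g'\to V$ in the same way for $\Gamma'$, and apply Sections~\ref{sec:digits} and~\ref{sec:Lie} in these coordinates.

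We compare two partitions of $G$. For the first, cut a bounded Borel fundamental domain for the left action of $\Gamma_0$ into Borel sets $F_1,\dots,F_q$ of volume $1$. Assign to $\gamma_0\sigma_i\in\Gamma$ the piece $\gamma_0*F_i$. Note that $\gamma_0\sigma_i\mapsto\gamma_0$ is a quasi-isometry $\Gamma\to G$.

For the second, let $Z=\bigcup_\ell Z_\ell\subset X_0$, with $Z_\ell$ as in Section~\ref{sec:digits}. For a finitely supported sequence $y$, let $P(y)$ be the eventual value of $P_k(y)$. These sequences form the orbit of the zero sequence, so $P$ maps them bijectively onto $G$ by Proposition~\ref{prop:action}. Splitting off the digit $y_0$, we obtain
\[
G=\bigsqcup_{z\in Z}P(z)*B .
\]

Lemma~\ref{lem:Hall} gives a bijection $\theta\colon Z\to\Gamma$ such that $P\circ\theta^{-1}$ is at bounded distance from the quasi-isometry above. Thus $P\circ\theta^{-1}\colon\Gamma\to G$ is a quasi-isometry. In the same way, there is a bijection $\theta'\colon Z\to\Gamma'$ such that $P'\circ(\theta')^{-1}\colon\Gamma'\to G'$ is a quasi-isometry. Define simply transitive actions on $Z$ by $\theta(z^\gamma)=\theta(z)\gamma$ and $\theta'(z^{\gamma'})=\theta'(z)\gamma'$. We check the hypotheses of Lemma~\ref{lem:limit} with $p_0=1/e$. By symmetry it is enough to consider $f=\gamma\in\Gamma$.

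The points $\theta(z)$ and $\theta(z^\gamma)$ are at distance $|\gamma|_\Gamma$. Hence there is an $m$, independent of $z$, such that $g_z=P(z)^{-1}*P(z^\gamma)$ has length at most $m!$. By \eqref{eq:transition} we have $z^\gamma=z\cdot g_z$. If $z\in Z_\ell$ and $\tau_m(z)\leq\ell$, then $z^\gamma\in Z_\ell$ by Proposition~\ref{prop:action}. Since $\mu_\ell(\tau_m>\ell)\to0$ by \eqref{eq:tail}, the first hypothesis holds. Moreover, by Proposition~\ref{prop:cocycle},
\begin{align*}
\lambda_\gamma(z)=d_{\Gamma'}\big(\theta'(z),\theta'(z^\gamma)\big)
&\lesssim 1+d'\big(P'(z),P'(z^\gamma)\big)\\
&=1+|\alpha(z,g_z)|'\lesssim m!+L_m(z).
\end{align*}
The bound \eqref{eq:moment} for $\nu=\mu_\ell$ does not depend on $\ell$, so the second hypothesis holds as well.
\end{proof}

\section{Questions}\label{sec:questions}

It is asked in \cite[Section 10]{DLIT25} whether $1/e_G$ is the supremum of those $p$ for which $G$ and $\gr(G)$ are $L^p$ ME. Theorem~\ref{thm:quant} proves one of the two inequalities. Our argument gives no information on the other, or on the critical exponent itself.

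\begin{question}
Is there a simply connected nilpotent Lie group $G$ with $e_G>0$ which is $L^{1/e_G}$ ME to $\gr(G)$?
\end{question}

\end{document}
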